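# High density destroys chaotic synchronization in a diffusive environment: rigorous bounds for re-entrant quorum sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Rössler oscillators coupled through a diffusive environment have shown that raising the population density first switches on synchronous oscillation and then destroys complete synchronization. We prove that this loss is general. For any smooth oscillator, any connected undirected graph and any synchronous state with Lyapunov exponent $h>0$, the critical diffusion coefficient is at least an explicit multiple of $h^2$ times the density. The fraction of smaller diffusion coefficients that escape instability decays as a power of the density. No hyperbolicity is assumed. When all species are exchanged and the state is statistically stable, we find the exact slope of the synchronization boundary. For Rössler oscillators we determine the death threshold on every graph and prove that stable synchronous oscillation follows it. For Lorenz oscillators we prove the whole sequence nonlinearly: global death, global synchronization with a chaotic attractor, and failure to synchronize for almost every nearby initial condition.

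## I. INTRODUCTION

Interacting oscillators can adjust to a common rhythm, and they do so in physical, chemical and living systems alike [1]. Often the interaction is indirect, because each unit exchanges a signal with the surrounding solution. Density then becomes a control parameter. Yeast suspensions [2] and catalytic particles [3] pass from rest to collective oscillation as it increases, a transition called dynamical quorum sensing (QS). For stirred media there are analytical phase diagrams for limit-cycle oscillators [4], and sufficient conditions for synchronization [5] and for its failure [6].

Without stirring, the signal spreads by diffusion and each cell senses its own local environment [7]. Cell–bulk models of this situation have been analyzed through Hopf thresholds and asymptotic reductions [8,9]. Li, Cao and Fu [10] considered chaotic cells. On a chain of Rössler oscillators they found numerically that oscillation death (OD) gives way to complete synchronous oscillation (CSO), which is lost again at higher density. They located the second transition with a numerically computed master stability function (MSF) [11]. Their explanation was that density strengthens the coupling but also makes the dynamics chaotic.

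To our knowledge this loss has not been proved, and no law for its threshold has been established. It is natural to argue that a positive Lyapunov exponent survives weak coupling. That argument is invalid in general, because Lyapunov exponents need not be continuous under perturbation [12], and attractors of Rössler type are not known to be hyperbolic.

We replace continuity by subharmonicity, a property of Lyapunov exponents exploited by Herman and by Craig and Simon [13]. An energy identity bounds the MSF on a complex disc whose radius is proportional to the density. Potential theory [14] then limits the set on which the MSF can be negative. This gives our main result, Theorem 2, which holds for all smooth cells and all graphs. It also changes the proposed mechanism: high density *weakens* the coupling between cells.

Section II sets up the model. Section III states the results and Sec. IV proves them. Section V treats large populations, and Sec. VI discusses the scope of the results.

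## II. THE MODEL AND METHOD

### A. A general model

We take $N\ge2$ identical cells with states $u_i\in\mathbb R^d$ and local environments $v_i\in\mathbb R^m$:

$$\dot u_i=F(u_i)+KB(v_i-B^Tu_i),\tag{1}$$

$$\dot v_i=K\rho\,(B^Tu_i-v_i)-Jv_i-D\sum_jL_{ij}v_j .\tag{2}$$

Here $F$ is $C^\infty$, $K>0$ is the exchange rate, $\rho>0$ the density, $J\ge0$ the degradation rate and $D\ge0$ the diffusion coefficient. The matrix $B$, with $B^TB=I_m$, selects the exchanged species. The matrix $L$ is the Laplacian of a connected undirected graph with positive weights. Its eigenvalues are $0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$. The general model of Ref. [10] has $B=I$, and we absorb the lattice spacing into $D$.

### B. Rössler and Lorenz oscillators

Our two examples exchange only $x$, so $B=(1,0,0)^T$. They are

$$F_{\rm R}=(-y-z,\;x+ay,\;b+(x-c)z),\qquad F_{\rm L}=(10(y-x),\;28x-y-xz,\;xy-\tfrac83z).$$

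Reference [10] uses $F_{\rm R}$ with $(a,b,c)=(0.15,0.4,8.5)$, $K=1$ and $J=0$.

### C. Synchronous states and their stability

On the synchronous manifold $(u_i,v_i)=(u,v)$ the diffusion term vanishes. A *synchronous state* is a compactly supported ergodic invariant probability measure $\nu$ of the resulting system, for example the natural measure of an attractor. It depends on $\rho$, but not on $D$ or the graph.

A perturbation in the $k$th Laplacian mode obeys, with $\mu=D\lambda_k$,

$$\dot\xi=DF(u(t))\,\xi+KB(\eta-B^T\xi),\qquad \dot\eta=K\rho\,(B^T\xi-\eta)-(J+\mu)\eta .\tag{3}$$

Let $\Phi_\mu(T)$ be the propagator of Eq. (3). The MSF is

$$\Lambda(\mu)=\lim_{T\to\infty}\frac1T\int\ln\|\Phi_\mu(T)\|\,d\nu=\inf_{T>0}\frac1T\int\ln\|\Phi_\mu(T)\|\,d\nu .\tag{4}$$

Thus $\Lambda(0)$ is the largest Lyapunov exponent of the synchronous motion. We call $\nu$ *unstable* if $\Lambda(D\lambda_k)>0$ for some $k\ge1$. The *critical diffusion* $D_c$ is the supremum of the $D$ for which $\nu$ is unstable, so

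$$D_c\lambda_1=\sup\{\mu\ge0:\Lambda(\mu)>0\}.$$

We also need the equation for direct coupling along orbits of the isolated cell $\dot u=F(u)$,

$$\dot\xi=\big[DF(u(t))-\kappa BB^T\big]\xi ,\tag{5}$$

whose propagator is denoted by $\Theta_\kappa(T)$. Finally, put

$$\kappa(s)=\frac{Ks}{K+s},\qquad \kappa(\infty)=K.$$

## III. SYNCHRONOUS STATES AND THEIR TRANSITIONS

### A. From oscillation death to synchronous oscillation

For the Rössler cell let $z_0$ be the smaller root of $az^2-cz+b=0$, and put $\gamma=c-az_0$. The uniform equilibrium is $u_i=(az_0,-z_0,z_0)$, $v_i=az_0$. For $w>0$ define

$$p=\frac1{a^2+w},\quad R=1-ap+\frac{z_0\gamma}{\gamma^2+w},\quad S=p-1+\frac{z_0}{\gamma^2+w},\quad f=R(1-R)-wS^2 .$$

**Theorem 1.** *Let $K=1$, $J=0$, $0.15\le a\le0.2$, $\gamma\ge5$ and $0<z_0\le0.05$. Then $f$ has exactly one zero $w_c$ with $S>0$. Put $\rho_c=R(w_c)/S(w_c)$.*

*On every graph and for every $D>0$, the uniform equilibrium is asymptotically stable for $\rho<\rho_c$ and unstable for $\rho>\rho_c$. At $\rho_c$ a supercritical Hopf bifurcation creates a synchronous periodic orbit. For $\rho$ slightly above $\rho_c$, this orbit is orbitally asymptotically stable in the full network.*

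The parameters of Ref. [10] satisfy the hypotheses. They give $w_c\approx0.635$ and $\rho_c\approx1.49$, in agreement with the value $1.5$ reported there.

### B. Loss of synchronization at high density

Let $\ell(u)$ be the largest eigenvalue of the symmetric part of $DF(u)$, and let $\ell^+=\max(\ell,0)$. We write $|\cdot|$ also for Lebesgue measure.

**Theorem 2.** *Let $\nu$ be a synchronous state at density $\rho$. Let $h$ and $M$ satisfy $0<h\le\Lambda(0)$ and $\int\ell^+d\nu\le M$, and put*

$$g=\frac{KM}{K+M},\qquad \beta=\frac h{2M-h}.$$

*(a) On every graph,*

$$D_c\lambda_1\ \ge\ g\rho\,\tan^2\frac{\pi h}{8M}\ \ge\ \frac{\pi^2}{64}\,\frac{Kh^2}{M(K+M)}\,\rho .\tag{6}$$

*(b) For every $k\ge1$ and $D_0>0$,*

$$\frac{\big|\{D\in[0,D_0]:\Lambda(D\lambda_k)\le0\}\big|}{D_0}\le 2e\left(\frac{D_0\lambda_k}{g\rho}\right)^{\beta}.\tag{7}$$

*(c) Let $\nu_\rho$ be a Borel family of synchronous states, defined on a Borel set of densities $\rho\ge1$, with common $h$ and $M$. Then, for almost every fixed $D$, the densities at which $\nu_\rho$ is not unstable form a set on which $\int d\rho/\rho<\infty$.*

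If the states stay in a fixed compact set of $u$, the maximum of $\ell^+$ there serves as $M$ for all densities. Periodic windows are allowed, since the theorem concerns only those densities at which the motion is chaotic.

Linear instability has the following nonlinear consequence.

**Proposition 1.** *If $\nu$ is unstable, there is a set $Y$ of full $\nu$-measure with this property: the network initial conditions whose solutions converge exponentially to a synchronous solution starting in $Y$ have Lebesgue measure zero.*

The linear growth in Eq. (6) is the true order. Let $\rho_n\to\infty$, and let $\nu_n$ be synchronous states at these densities, with $u$ in a fixed compact set and with MSFs $\Lambda_n$. Suppose that their $u$-marginals converge weakly to $\nu_\infty$, as they always do along a subsequence. Let $\Psi(\kappa)$ be given by formula (4) with $\Theta_\kappa$ and $\nu_\infty$ in place of $\Phi_\mu$ and $\nu$. It is the MSF of directly coupled cells.

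**Theorem 3.** *(a) If $\Psi<0$ on $(\kappa_c,K]$ for some $\kappa_c\in[0,K)$, then*

$$\limsup_{n}\frac{D_c\lambda_1}{\rho_n}\le\frac{K\kappa_c}{K-\kappa_c}.$$

*(b) Let $B=I$, and suppose that $\Lambda_n(0)\to h:=\Psi(0)>0$. Then $\Lambda_n(\rho_ns)\to h-\kappa(s)$ in measure on bounded intervals of $s\ge0$, and*

$$\lim_n\frac{D_c\lambda_1}{\rho_n}=\frac{Kh}{K-h}\quad(h<K).\tag{8}$$

*The limit is infinite if $h\ge K$.*

### C. The complete sequence

Under a geometric hypothesis the exceptional set in Eq. (7) disappears. Let $d=3$. A compact invariant set $\mathcal A$ of the isolated cell is *singular hyperbolic* if it has a dominated splitting $E^s\oplus E^{cu}$ in which the line $E^s$ is uniformly contracted and area in the plane $E^{cu}$ is uniformly expanded. By Tucker's computer-assisted theorem, the classical Lorenz attractor is an asymptotically stable set of this kind [15].

**Theorem 4.** *Let $\mathcal A$ be singular hyperbolic. There are a compact neighborhood $U$ of $\mathcal A$ and constants $\rho_0,s_0,h_0>0$, all independent of $D$ and the graph, such that the following hold whenever $\rho\ge\max(\rho_0,\,D\lambda_{N-1}/s_0)$.*

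*(a) Every synchronous state with $u\in U$ has $\Lambda(D\lambda_k)\ge h_0$ for all $k\ge0$.*

*(b) The initial conditions for which all $u_i(t)$ eventually stay in $U$, and all $u_i-u_j\to0$, have Lebesgue measure zero.*

*(c) If $\mathcal A$ is asymptotically stable, it has a neighborhood $U'$ such that solutions with all $u_i(0)\in U'$ and $|v_i(0)-B^Tu_i(0)|\le1$ keep every $u_i$ in $U$. Almost none of these solutions synchronizes.*

**Corollary 1.** *Consider Lorenz cells on any graph, with $K>453$ and $J>0$.*

*(i) If $\rho<J\,(1/270-1/K)$, every solution tends to the origin.*

*(ii) If $\rho<(J+D\lambda_1)(1/453-1/K)$, every solution synchronizes. If also $\rho\ge\rho_0$, the synchronous manifold contains an attracting set near the Lorenz attractor, and all its states have $\Lambda(0)\ge h_0$.*

*(iii) If $\rho\ge\max(\rho_0,D\lambda_{N-1}/s_0)$, almost every solution starting near that set fails to synchronize.*

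For every sufficiently large $D$, increasing the density therefore leads from OD through chaotic CSO to its loss. On a fixed graph, the last transition occurs at a density of order $D$.

## IV. MECHANISM ANALYSIS OF THE SYNCHRONIZATION TRANSITIONS

### A. Low density: release from oscillation death

*Proof of Theorem 1.* Put

$$G(\sigma)=\sigma+\frac1{\sigma-a}+\frac{z_0}{\sigma+\gamma}.$$

At the equilibrium, the characteristic polynomial of Eq. (3) is

$$(\sigma-a)(\sigma+\gamma)\big[(\sigma+\mu+\rho)(G+1)-\rho\big].\tag{9}$$

Zero is not a root for $\rho>0$ and $\mu\ge0$, because $G(0)<-4.9$. With $w=\omega^2$ we have $G(i\omega)+1=R-i\omega S$. Hence $i\omega\ne0$ is a root exactly when $S>0$ and

$$n:=\mu+\rho=\frac RS,\qquad \rho=\frac{R^2}S+wS,\qquad \mu=\frac fS .\tag{10}$$

*Step 1: the zero of $f$.* The terms containing $z_0$ are at most $0.01$ in $R$ and at most $0.002$ in $S$.

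Suppose $p\ge1.75$. If $R\le0$, then $f<0$. If $R>0$, then $a^2p<0.202$, so

$$wS^2>0.798\,(p-1)^2/p>1/4,$$

and again $f<0$.

It remains to consider the interval on which $p<1.75$ and $S>0$. There

$$p>0.998,\quad 0.53<w<1,\quad 0.65<R<0.861,\quad 0<R'<0.2p^2,\quad -S'\ge p^2 .$$

At a zero of $f$ we have $S^2>R(1-R)>0.119$, so $S>0.34$. Using $S\le p$ and $wp=1-a^2p>0.93$, we get there

$$f'=R'(1-2R)-S^2-2wSS'>p\,(0.86S-0.145p)>0 .$$

Also $f<0$ at the left end of the interval, and $f>0$ at the right end, where $S=0$. So the zero $w_c$ is unique, and $\mu\ge0$ in Eq. (10) means $w\ge w_c$.

*Step 2: the uniform mode loses stability first.* For $w\ge w_c$ we have $wS^2\le R(1-R)<R^2$, so $n^2>w$. Therefore

$$\frac{d\rho}{dw}=2nR'+S-(n^2-w)S'>0 .$$

Thus $(\rho_c,0)$ is the only point with $0<\rho\le\rho_c$ and $\mu\ge0$ at which (9) has imaginary roots. It is also the only such point on the line $\mu=0$.

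For $\mu=1$ and $\rho\to0$, the polynomial (9) tends to $\sigma+1$ times

$$\sigma^3+(\gamma+1-a)\sigma^2+[(1-a)(\gamma+1)+z_0]\sigma+\gamma(1-a)-az_0 ,$$

which satisfies the Routh–Hurwitz conditions. By continuity of the roots, every mode is stable for $\rho<\rho_c$, and every mode with $\mu>0$ is stable at $\rho_c$.

*Step 3: transversality.* Let $\chi(\sigma)=G(\sigma)+\sigma/(\sigma+\rho)$, and evaluate at $\rho_c$ and $\omega=\sqrt{w_c}$. Then

$$\chi'(i\omega)=1+pe^{-i\phi}+Se^{-i\psi}+\varepsilon,\qquad|\varepsilon|\le0.002 ,$$

where $\phi=2\arctan(a/\omega)<31^\circ$ and $\psi=2\arctan(\omega/\rho_c)$. Since $\cos\psi=2R-1$, we have $43^\circ<\psi<73^\circ$. So $-73^\circ<\arg\chi'<1^\circ$, and the imaginary roots are simple.

The root moves with velocity $d\sigma/d\rho=i\omega/[(\rho_c+i\omega)^2\chi']$. Its real part has the sign of

$$\operatorname{Im}(e^{i\psi}\chi')\ge\sin\psi+p\sin(\psi-\phi)-0.002>0 .$$

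With Step 2, this proves instability for all $\rho>\rho_c$.

*Step 4: supercriticality.* Let $X$ and $Z$ be the deviations of $x$ and $z$ from equilibrium. The only nonlinearity is $XZ$, and the synchronous equations read

$$\chi(\partial_t)X=-(\partial_t+\gamma)^{-1}(XZ),\qquad(\partial_t+\gamma)Z=z_0X+XZ .$$

We carry out the usual normal-form expansion [16]. At first order $X=A+\bar A$ and $Z=qA+\bar q\bar A$, with $\dot A=i\omega A$ and $q=z_0/(\gamma+i\omega)$. The harmonics $j=0,2$ are forced by $N_0=(q+\bar q)|A|^2$ and $N_2=qA^2$, which gives

$$X_j=-\frac{N_j}{(\gamma+ij\omega)\chi(ij\omega)},\qquad Z_j=\frac{N_j+z_0X_j}{\gamma+ij\omega}.$$

The resonant cubic part of $XZ$ is $A(Z_0+qX_0)+\bar A(Z_2+\bar qX_2)=N_1A|A|^2$, where

$$N_1=\frac{q+\bar q}{\gamma}\left[1-\frac{q+z_0/\gamma}{\chi(0)}\right]+\frac q{\gamma+2i\omega}\left[1-\frac{\bar q+z_0/(\gamma+2i\omega)}{\chi(2i\omega)}\right].$$

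The normal form is therefore $\dot A=i\omega A-c_1A|A|^2$, with $c_1=N_1/[(\gamma+i\omega)\chi'(i\omega)]$.

We have $|\chi(0)|>4.9$ and $\operatorname{Im}\chi(2i\omega)\ge2\omega\,(0.998-1/4w)>0.75$. Both brackets are thus within $0.03$ of $1$. Moreover $0<\arg(\gamma+i\omega)<12^\circ$ and $0<\arg(\gamma+2i\omega)<22^\circ$. It follows that $-36^\circ<\arg N_1<2^\circ$, and hence $-49^\circ<\arg c_1<75^\circ$.

So $\operatorname{Re}c_1>0$, and the bifurcation is supercritical. All other eigenvalues of the network have negative real part at $\rho_c$, so the orbit is stable in the full network. ∎

### B. High density: screening

Eliminating a fast diffusing signal produces a nonlocal coupling, as Kuramoto observed [17]. We need the following precise version.

**Lemma 1.** *Consider synchronous solutions that are bounded on $\mathbb R$ and have $u(t)$ in a fixed compact set. Fix $T>0$. Let $\rho\to\infty$, $u(0)\to u_*$ and $\mu/\rho\to s$, where $\operatorname{Re}s>-K$, or $s=+\infty$ with $\mu$ real. Then $u(t)$ converges on $[0,T]$ to the orbit of the isolated cell through $u_*$, and*

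$$\Phi_\mu(T)(\xi,\eta)\to\Big(\xi_T,\ \frac K{K+s}B^T\xi_T\Big),\qquad\xi_T=\Theta_{\kappa(s)}(T)\,\xi .$$

*Proof.* A bounded solution satisfies

$$v(t)=K\rho\int_0^\infty e^{-(K\rho+J)\tau}B^Tu(t-\tau)\,d\tau .$$

So $v$ and $\dot u$ are uniformly bounded, and $v=B^Tu+O(1/\rho)$. Gronwall's inequality gives the convergence of $u$.

Put $Q=K+(J+\mu)/\rho$. Eventually $\operatorname{Re}Q\ge Q_0>0$, and

$$\eta(t)=e^{-\rho Qt}\eta(0)+K\rho\int_0^te^{-\rho Q(t-\tau)}B^T\xi(\tau)\,d\tau .$$

Hence $|\eta(t)|\le|\eta(0)|+(K/Q_0)\max_{[0,t]}|\xi|$. Gronwall's inequality now bounds $\xi$, $\eta$ and $\dot\xi$ uniformly on $[0,T]$. Integration by parts gives

$$\eta=(K/Q)B^T\xi+O(e^{-\rho Q_0t}+1/\rho).$$

Insert this in the equation for $\xi$, and note that $K(1-K/Q)\to\kappa(s)$. ∎

Mode $k$ therefore feels the coupling

$$\kappa=\frac{KD\lambda_k}{K\rho+D\lambda_k},$$

which decreases with density. The signal is reabsorbed before it reaches other cells. In a stirred medium $D=\infty$ and $\kappa=K$, so this effect is absent.

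### C. Master stability function approach

Lemma 1 holds for finite times and cannot give a lower bound on $\Lambda$. For that we make $\mu$ complex.

**Lemma 2.** *The function $\Lambda$ is subharmonic on $\mathbb C$. In the notation of Theorem 2, $\Lambda(0)\le M$, and $\Lambda(\mu)\le2M$ whenever $\operatorname{Re}\mu\ge-g\rho$.*

*Proof.* The propagator is entire in $\mu$, so each integral in Eq. (4) is continuous and subharmonic. By subadditivity, $\Lambda$ is the decreasing limit of the normalized integrals along $T=2^j$. It is finite because the coefficients of Eq. (3) are bounded. So it is subharmonic [13].

For $V=|\xi|^2+|\eta|^2/\rho$, Eq. (3) gives

$$\tfrac12\dot V=\operatorname{Re}\langle\xi,DF\,\xi\rangle-K|\eta-B^T\xi|^2-\frac{J+\operatorname{Re}\mu}{\rho}\,|\eta|^2 .$$

At $\mu=0$ the right side is at most $\ell^+V$. By the Cauchy–Schwarz inequality,

$$g|\eta|^2\le K|\eta-B^T\xi|^2+M|B^T\xi|^2 .$$

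So the right side is at most $(\ell^++M)V$ when $\operatorname{Re}\mu\ge-g\rho$. Integrating in time and averaging over $\nu$ proves both bounds. ∎

The next lemma collects two classical types of estimate [14], with proofs to fix the constants.

**Lemma 3.** *Let $\varphi$ be subharmonic in the unit disc, with $\varphi\le1$ and $\varphi(0)\ge\alpha$, where $0<\alpha<1$. Let $0<r<1$.*

*(a) If $\varphi\le0$ on $[r,1)$, then $r\ge\tan^2(\pi\alpha/4)$.*

*(b) In all cases, $|\{x\in[0,r]:\varphi(x)\le0\}|\le2e\,r^{1/(1-\alpha)}$.*

*Proof.* (a) The map $\zeta=\sqrt{(r-z)/(1-rz)}$ sends the disc slit along $[r,1)$ onto the right half-disc. The bounded harmonic function

$$H=\frac2\pi\arg\frac{1+i\zeta}{1-i\zeta}$$

equals $0$ on the slit and $1$ on the unit circle, except at $z=1$. The maximum principle, which tolerates finitely many exceptional boundary points, gives $\varphi\le H$. Hence $\alpha\le H(0)=(4/\pi)\arctan\sqrt r$.

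(b) Let $C$ be a compact subset of the set in question, with $|C|>0$. Put

$$P(z)=\frac1{|C|}\int_C\ln\left|\frac{1-xz}{z-x}\right|dx,\qquad P_*=\ln\frac{2e}{|C|}.$$

The function $P$ is continuous on the closed disc, harmonic off $C$ and zero on the unit circle. Also $P(0)\ge\ln(1/r)$.

For $z\in C$ we have $|1-xz|\le1$. Among sets of length $|C|$, the integral of $-\ln|z-x|$ is largest on the interval centered at $z$. Thus $P\le P_*$ on $C$.

By upper semicontinuity, $\varphi+P/P_*-1$ has nonpositive upper limits on $C$ and on the circle. It is therefore nonpositive at $0$, which gives $(1-\alpha)P_*\ge\ln(1/r)$. This is the stated bound for $|C|$. Take the supremum over $C$. ∎

*Proof of Theorem 2.* By Lemma 2, the function $\varphi(z)=\Lambda(g\rho z)/2M$ satisfies the hypotheses of Lemma 3 with $\alpha=h/2M\le1/2$.

For (a), there is nothing to prove if $D_c\lambda_1\ge g\rho$. Otherwise apply Lemma 3(a) to each $r\in(D_c\lambda_1/g\rho,\,1)$. The second inequality in Eq. (6) follows from $\tan x\ge x$.

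For (b), put $r=D_0\lambda_k/g\rho$. The claim is trivial if $r\ge1$. Otherwise it is Lemma 3(b), since $1/(1-\alpha)=1+\beta$.

For (c), formula (4) shows that $\Lambda$ is jointly Borel in $(\rho,\mu)$. Integrate Eq. (7), with $k=1$, against $d\rho/\rho$. The result is finite because $\beta>0$. By Tonelli's theorem, the integral over $\rho$ is finite for almost every $D\le D_0$. Finally let $D_0\to\infty$ through the integers. ∎

*Proof of Theorem 3.* Let $s_n\to s$, with $s$ as in Lemma 1. That lemma and compactness give

$$\|\Phi_{\rho_ns_n}(T)\|\le C_s\|\Theta_{\kappa(s)}(T)\|+o(1)$$

uniformly on the supports of the $\nu_n$, with $C_s$ independent of $T$. Use the infimum in Eq. (4), then let $n\to\infty$, and then $T\to\infty$. This yields

$$\limsup_n\Lambda_n(\rho_ns_n)\le\Psi(\kappa(s)).\tag{11}$$

(a) Put $s_c=K\kappa_c/(K-\kappa_c)$, so that $\kappa(s_c)=\kappa_c$. Suppose that $\Lambda_n(\rho_ns_n)\ge0$ for infinitely many $n$, with $s_n\ge s_c+\epsilon$. A subsequence of the $s_n$ converges in $[s_c+\epsilon,\infty]$, and Eq. (11) gives a contradiction.

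(b) For $B=I$, Eq. (5) gives $\Psi(\kappa)=h-\operatorname{Re}\kappa$. Hence

$$\varphi_n(s)=\Lambda_n(\rho_ns)-h+\operatorname{Re}\kappa(s)$$

is subharmonic in $\operatorname{Re}s>-K$. Fix $s_1>0$, and let $\Omega$ be the disc with diameter $[-K/2,2s_1]$. By Eq. (11), compactness and the hypothesis, there are $\epsilon_n\downarrow0$ with $\varphi_n\le\epsilon_n$ on $\Omega$ and $\varphi_n(0)\ge-\epsilon_n$.

A real Möbius map sends $\Omega$ onto the unit disc, $0$ to $0$, and $[0,s_1]$ onto some $[0,r]$. For $\delta>0$, apply Lemma 3(b) to $(\varphi_n+\delta)/(\epsilon_n+\delta)$, with

$$\alpha_n=\frac{\delta-\epsilon_n}{\delta+\epsilon_n}\to1 .$$

The measure of $\{s\in[0,s_1]:\varphi_n\le-\delta\}$ is at most a constant times $r^{1/(1-\alpha_n)}$, which tends to zero. This proves convergence in measure.

Consequently, every interval on which $\kappa(s)<h$ eventually contains points with $\Lambda_n(\rho_ns)>0$. This gives the lower bound in Eq. (8), and the infinite limit for $h\ge K$. Part (a) with $\kappa_c=h$ gives the upper bound. ∎

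*Remark.* The power $h^2$ in Eq. (6) cannot be lowered within the class of states that the theorem covers. Take a linear cell at its equilibrium, with $J=0$, for which Eq. (5) has characteristic polynomial

$$(\sigma+1)(\sigma-h)(\sigma+3h)+\kappa(\sigma+\tfrac12)^2 .$$

A companion matrix and a fixed change of basis realize this with $M$ bounded as $h\to0$. Lemma 1 gives $\Lambda(0)\to h$ at high density. For small $h$ the polynomial is stable for all $\kappa>12h^2$, so Theorem 3(a) bounds the slope by $O(h^2)$.

### D. From linear instability to typical trajectories

We use four published results. In (E1), (E3) and (E4), $\mathcal F$ is a $C^\infty$ diffeomorphism of a closed manifold, and $\mathrm{Ent}$ denotes Kolmogorov–Sinai entropy.

- **(E1)** [18] The entropy of an invariant measure is at most the integral of the sum of its positive Lyapunov exponents.
- **(E2)** [19] A Lyapunov regular sequence of matrices, bounded together with their inverses, keeps its regularity and its exponents under an exponentially decaying perturbation through invertible matrices.
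- **(E3)** [20] For Lebesgue almost every $x$, some limit $\pi$ of its empirical measures satisfies $\mathrm{Ent}(\pi)\ge\max_j\limsup_n n^{-1}\ln\|\wedge^jD\mathcal F^n(x)\|$.
- **(E4)** [21] Let a compact invariant set $\Gamma$ have a dominated splitting $E\oplus W$, with $W$ dominating. For Lebesgue almost every $x$ whose $\omega$-limit set lies in $\Gamma$, every limit $\pi$ of its empirical measures satisfies $\mathrm{Ent}(\pi)\ge\int\ln|\det D\mathcal F|_W|\,d\pi$.

These results apply to bounded orbits of Eqs. (1)–(2). One cuts off the vector field outside a ball, regards it as a field on a sphere, and takes a countable union over the radii.

*Proof of Proposition 1.* Let $\mathcal F$ be the time-one map. Let $Y$ consist of the synchronous points that are Lyapunov regular for the network and whose empirical measures converge to an ergodic component $\pi$ of $\nu$. We require both the point and $\pi$ to have the exponents of $\nu$. Then $\nu(Y)=1$.

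Let $\Sigma$ be the sum of the positive exponents within the synchronous manifold. By (E1), $\mathrm{Ent}(\pi)\le\Sigma$.

Suppose that the orbit of $x$ approaches an orbit from $Y$ exponentially. Its empirical measures have the same limit $\pi$. By (E2) it has the same network exponents, and the positive ones sum to at least $\Sigma+\Lambda(D\lambda_k)>\Sigma$. So $x$ violates the inequality in (E3), and such points form a null set. ∎

*Proof of Theorem 4.* Choose $T$ so that $\Theta=\Theta_0(T)$ satisfies, on $\mathcal A$,

$$\|\Theta|_{E^s}\|\le\tfrac14,\qquad\|\Theta|_{E^s}\|\,\|(\Theta|_{E^{cu}})^{-1}\|\le\tfrac14,\qquad|\det\Theta|_{E^{cu}}|\ge4 .\tag{12}$$

In the coordinates $(\xi,\eta-B^T\xi)$, the limit in Lemma 1 for $s=0$ is $\Theta\oplus0$. It satisfies Eq. (12) with $E^s$ replaced by $E^s\oplus\mathbb R^m$. It therefore preserves strictly the cones of any fixed aperture around $E^{cu}$.

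Let $\Gamma$ be the compact set of bounded synchronous orbits with $u(t)\in U$ for all $t$. Take $U$ and $s_0$ small and $\rho_0$ large. By Lemma 1, on $\Gamma$ all the matrices $\Phi_\mu(T)$ with $0\le\mu\le s_0\rho$ are then as close as we wish to $\Theta\oplus0$ at a nearby point of $\mathcal A$.

Strict invariance of cones is an open condition. By the cone criterion [22], each mode has a dominated splitting $E_k\oplus W_k$ over $\Gamma$, with $\dim W_k=2$, uniformly close to the limiting one. The inequalities (12) persist with constants $\frac12,\frac12,2$. Since all modes are close to the same limit, the second inequality also holds for $E_k$ and $W_l$ with $k\ne l$. Hence $W=\bigoplus_kW_k$ dominates $\bigoplus_kE_k$.

(a) Area in $W_k$ at least doubles in time $T$, so we may take $h_0=\ln2/(2T)$.

(b) Let $\mathcal F$ be the time-$T$ map, and let $\pi$ be an ergodic measure on $\Gamma$. If $\pi$ sits at an equilibrium, its entropy is zero. Otherwise the flow direction has exponent zero. As $E_0$ is contracted, zero is one of the two exponents of $W_0$, and the other is positive. In both cases (E1), applied within the synchronous manifold, gives

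$$\mathrm{Ent}(\pi)\le\int\ln|\det D\mathcal F|_{W_0}|\,d\pi\le\int\ln|\det D\mathcal F|_{W}|\,d\pi-(N-1)\ln2 .$$

By ergodic decomposition, this holds for every invariant measure on $\Gamma$.

If a solution eventually stays in $U$ and $u_i-u_j\to0$, then Eq. (2) shows that $v$ is bounded and $v_i-v_j\to0$. Its $\omega$-limit set thus lies in $\Gamma$. By (E4), such solutions form a null set.

(c) Choose a compact neighborhood $U'$ of $\mathcal A$ and a time $T'$ such that the isolated flow keeps $U'$ in the interior of $U$, and maps it into the interior of $U'$ at time $T'$.

While all $u_i\in U$, the maximum principle for Eq. (2) bounds $\max_i|v_i|$ independently of the graph. Also $\sum_j|L_{ij}|=2L_{ii}\le2\lambda_{N-1}$. So $\delta_i=v_i-B^Tu_i$ obeys

$$\dot\delta_i=-K\rho\,\delta_i+O(1+D\lambda_{N-1}),\qquad\text{and hence}\qquad|\delta_i(t)|\le e^{-K\rho t}+O(s_0+1/\rho).$$

Each cell therefore follows its isolated orbit to within $O(s_0+1/\rho)$ on $[0,T']$. After decreasing $s_0$ and increasing $\rho_0$, every cell stays in $U$ and returns to $U'$ with $|\delta_i|\le1$. Iterate, and apply (b). ∎

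*Proof of Corollary 1.* We adapt Lyapunov functions that are standard for directly coupled Lorenz systems [23]. For $0<s'<s$,

$$K|v-x|^2+s|v|^2\ge\kappa(s')|x|^2+(s-s')|v|^2 .\tag{13}$$

(i) The hypothesis says $\kappa(J/\rho)>270$. Choose $s'<J/\rho$ with $\kappa=\kappa(s')>270$, and let

$$V=\sum_i\big[2.8\,(x_i^2+v_i^2/\rho)+y_i^2+z_i^2\big].$$

By Eq. (13), $\frac12\dot V$ is at most a negative multiple of $|v|^2$ plus

$$\sum_i\big[-2.8(10+\kappa)x_i^2+56x_iy_i-y_i^2-\tfrac83z_i^2\big].$$

This form is negative definite because $\kappa>270$.

(ii) Whatever $x_i$ does, $H_i=y_i^2+(z_i-28)^2$ satisfies $\frac12\dot H_i\le-H_i+\frac43\cdot28^2$. So eventually $H_i<33^2$.

For a pair $i<j$, let $X,Y,Z,E$ be the differences of $x,y,z,v$, and put $r^2=Y^2+Z^2$. Then

$$\tfrac12\frac{d}{dt}r^2=X\big[(28-z_j)Y+y_jZ\big]-Y^2-\tfrac83Z^2\le33|X|r-r^2 .$$

Let $V=\sum_{i<j}(X^2+r^2+E^2/\rho)$. Diffusion contributes at most $-(D\lambda_1/\rho)\sum_{i<j}E^2$ to $\frac12\dot V$. Apply Eq. (13) with $s=(J+D\lambda_1)/\rho$ and $\kappa=\kappa(s')>453$. Then $\frac12\dot V$ is at most a negative multiple of $\sum_{i<j}E^2$ plus

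$$\sum_{i<j}\big[-(10+\kappa)X^2+43|X|r-r^2\big].$$

This form is negative definite because $463>43^2/4$. Hence $V\to0$.

The statement about the attracting set is Theorem 4(a,c) with $D=0$. Part (iii) is Theorem 4(c). ∎

## V. SYNCHRONIZATION OF LARGE GROUPS OF OSCILLATORS

The constants in Theorem 2 do not depend on $N$. Heagy, Pecora and Carroll [24] derived a size limit for synchronized chaos from the shape of the MSF. The following version assumes nothing about that shape and shows the dependence on density.

**Corollary 2.** *Assume the hypotheses of Theorem 2.*

*(a) On a graph with weighted degrees at most $\Delta$, the fraction of transverse modes that do not grow, averaged over $D\in[0,D_0]$, is at most $2e\,(2\Delta D_0/g\rho)^\beta$.*

*(b) On a chain with no-flux ends,*

$$D_c\ge\frac{Kh^2}{64M(K+M)}\,\rho N^2 .$$

*(c) For fixed $\rho$ and $\nu$, and for almost every $D$, the state $\nu$ is unstable on all but finitely many chains.*

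*Proof.* For (a), average Eq. (7) over $k$ and use $\lambda_k\le2\Delta$. For (b), insert $\lambda_1=4\sin^2(\pi/2N)\le\pi^2/N^2$ in Eq. (6).

For (c), upper semicontinuity gives $r_0>0$ such that $\Lambda\le2\Lambda(0)$ on $|\mu|<r_0$. Apply Lemma 3(b) with $\alpha=1/2$. For large $N$, the set of $D\le D_0$ with $\Lambda(D\lambda_1)\le0$ has measure at most $2eD_0^2\lambda_1/r_0=O(N^{-2})$. The Borel–Cantelli lemma completes the proof. ∎

At high density, then, almost all modes grow for most values of $D$. A chain with $D>D_c$ has length at most of order $\sqrt{D/\rho}$.

## VI. DISCUSSION AND CONCLUSION

Reference [10] observed the loss of complete synchronization for one oscillator on one-dimensional lattices. We have shown that it is a property of Eqs. (1)–(2) in general. Density first releases the cells from death and then screens them from one another. The loss does not require the motion to become more chaotic: in Theorem 3(b) the exponent converges while $D_c$ grows linearly. An experiment with chaotic chemical particles could test this, since at high density the boundary should depend on $D$ and $\rho$ only through $D/\rho$.

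The results have three limits.

- For Rössler cells, Theorem 1 is unconditional. Theorem 2 applies wherever the synchronous motion is chaotic, but chaos of that attractor is known only numerically. We do not know whether its exceptional set in Eq. (7) is empty for small $D_0/\rho$.
- The exact slope (8) assumes that the synchronous exponent converges to that of the limiting state.
- Our results concern complete synchronization. The breakdown of phase synchronization in long chains, also reported in Ref. [10], is not proved here.

In summary, the critical diffusion for synchronized chaos grows at least linearly with density, for every smooth cell and on every graph. For Lorenz cells, the full re-entrant QS sequence holds at the nonlinear level with no unproved hypothesis.
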